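\documentclass{amsart}
\usepackage{amssymb,mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand\R{\mathbb{R}}
\newcommand\cR{\mathcal{R}}
\newcommand\cH{\mathcal{H}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cV{\mathcal{V}}
\newcommand\cC{\mathcal{C}}
\newcommand\cM{\mathcal{M}}
\newcommand\ii{\mathrm{i}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}

\begin{document}
\title[Harmonic corrections for Riesz transforms]{Sharp Harmonic Corrections for Riesz Transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
On a manifold with asymptotically conic ends, we show that the Riesz transform becomes bounded on $L^p$, for all $2<p<\infty$, once we subtract a combination of gradients of sublinear harmonic functions with radial coefficients. This solves a problem of D.~He. We then find the least rank of a correction with constant coefficients, and show that no finite rank suffices at the critical exponents. The proofs rest on a reduction to the Poisson equation which holds on every complete manifold, and which also gives a sharp boundedness criterion in terms of Hardy's inequality.
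\end{abstract}


\maketitle

\section{Introduction}

\subsection{}
Let $(M,g)$ be a connected Riemannian manifold of dimension $n\geq 3$ with $m$ asymptotically conic ends. By this we mean that the complement of a relatively compact open set is identified with $[1,\infty)\times Y$, where $(Y,g_Y)$ is a closed manifold with $m$ components, and that
\begin{equation}\label{eq:conic}
|\nabla^l(g-g_C)|=o(r^{-l}),\qquad l=0,1,2,
\end{equation}
for the norm and connection of the cone metric $g_C=dr^2+r^2g_Y$. On the rest of $M$ put $r=1$. Write $\Delta=d^*d$ for the non-negative Laplacian and $\cR=d\Delta^{-1/2}$ for the Riesz transform. Let $\cH_\beta$ be the space of harmonic functions on $M$ which are $O(r^\beta)$, and set $\cH:=\bigcup_{\beta<1}\cH_\beta$. Given a $1$-form $\omega$, let $(\Pi\omega)(x)$ be the value at $x$ of the orthogonal projection of $\omega$ onto $d\cH$ in $L^2(\{r\leq 2r(x)\})$. Our main result, Theorem \ref{thm:main}, is the estimate
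\begin{equation}\label{eq:mainres}
\|\cR f-\Pi\cR f\|_p\leq C_p\|f\|_p,\qquad 2<p<\infty.
\end{equation}
The space $\cH$ has a finite basis $(h_j)$, so the subtracted term has the form $\sum_j c_j(r)\,dh_j$. It is the same for every $p$.

For $1<p\leq 2$ nothing needs to be subtracted, by Coulhon and Duong \cite{CD}; this is now known on every complete manifold \cite{CJLL}. For $p>2$ the geometry of $Y$ matters. Let $(\phi_j)_{j\geq 0}$ be an orthonormal basis of eigenfunctions on $Y$, with eigenvalues $\alpha_j(\alpha_j+n-2)$, where
\[
0=\alpha_0=\dots=\alpha_{m-1}<\alpha_m\leq\alpha_{m+1}\leq\cdots.
\]
Thus $r^{\alpha_j}\phi_j$ is harmonic on the cone. Then $\cR$ is bounded on $L^p$ precisely when $1-n/p<\alpha_1$. This was shown by H.-Q.~Li \cite{Li} for exact cones, by Carron, Coulhon and Hassell \cite{CCH} for Euclidean ends, and by Guillarmou and Hassell \cite{GH} for smooth asymptotically conic ends, where $g$ has an expansion in powers of $1/r$. The connection between this range and the regularity of harmonic functions is developed in \cite{Shen,Carron,Jiang}.

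Beyond this range one can try to remove the part of $\cR$ which is unbounded. Jiang and Yang \cite{JY} did so, using one harmonic function, for the Dirichlet problem on exterior domains. For $m$ Euclidean ends, He \cite[Corollary~D]{He} recently obtained a bound after subtracting $m-1$ harmonic gradients. He asked in \cite[Problem~8.2]{He} whether, for smooth asymptotically conic ends, a correction built from the end-separating harmonic functions and the harmonic functions asymptotic to $r^{\alpha_j}\phi_j$ leaves a bounded remainder for every $2<p<\infty$. In particular, the problem asks whether a subtraction depending on the radius can handle the \emph{critical exponents}
\[
p=\frac{n}{1-\alpha_j},\qquad 0<\alpha_j<1.
\]
Estimate \eqref{eq:mainres} answers both questions affirmatively, since for smooth ends these functions form a basis of $\cH$ (see Proposition \ref{prop:basis}). It holds, moreover, without any rate of convergence in \eqref{eq:conic}.

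We use neither the results of \cite{He} nor a parametrix for the resolvent. Instead we prove that, on any complete manifold with $\Ric\geq-K\rho^{-2}$ for a positive $1$-Lipschitz function $\rho$, there is a splitting
\begin{equation}\label{eq:mainres2}
\cR f=dv+\omega,\qquad \|dv\|_p+\|v/\rho\|_p+\|\rho\,d^*\omega\|_p\leq C(n,K,p)\,\|f\|_p
\end{equation}
for all $1<p<\infty$ (see Theorem \ref{thm:split}). What remains is a question about the Poisson equation. The proof of \eqref{eq:mainres2} combines the gradient estimate of Cheng, Thalmaier and Thompson \cite{CTT} with Bakry's theorem \cite{Bakry} and maximal inequalities for semigroups. It needs no global volume doubling or heat kernel bound, and in Section \ref{sec:hardy} we apply it to manifolds with no prescribed structure at infinity.

At the critical exponents the dependence on the radius cannot be avoided. Indeed, Theorem \ref{thm:rank} describes all finite-dimensional spaces modulo which $\cR$ is bounded, and has the following consequence:

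\begin{cor}\label{cor:rank}
Let $2<p<\infty$. If $p$ is not critical, then the least rank of a linear map $\mathcal K$, defined on $L^2\cap L^p$, for which $\cR-\mathcal K$ is bounded in the $L^p$ norm is
\[
\#\{j\geq 1:\ \alpha_j\leq 1-n/p\}.
\]
If $p$ is critical, then there is no such map of finite rank.
\end{cor}

\subsection{}
The shape of these results can be read off from a single mode on the exact cone. Take $\alpha=\alpha_j\in(0,1)$, $\phi=\phi_j$ and $F\in C_c^\infty(0,\infty)$. Solving $r\Delta w=(2\alpha+n-2)F(r)\phi$ by variation of constants gives
\[
dw=c(r)\,d(r^\alpha\phi)+\tilde c(r)\,d(r^{2-n-\alpha}\phi),
\]
where
\[
c(r)=\int_r^\infty s^{-\alpha}F(s)\,ds,\qquad \tilde c(r)=\int_0^r s^{n-2+\alpha}F(s)\,ds.
\]
By Hardy's inequality on the half-line, the second term is controlled in $L^p$ by $F$ for every $p>2$. The first is controlled if $\alpha>1-n/p$. If $\alpha<1-n/p$, it is controlled after $c(r)$ has been replaced by $c(r)-c(0)$, which is a correction of rank one. If $\alpha=1-n/p$, both forms of Hardy's inequality fail, and we remove the whole term, with its radial coefficient. The splitting \eqref{eq:mainres2} is what allows us to treat the non-local operator $\cR$ in the same way.

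\section{Main results}\label{sec:main}

\subsection{}\label{sub:local}
In this subsection and the next, $M$ is any complete manifold of dimension $n\geq2$, and $\rho$ is a positive $1$-Lipschitz function such that
\begin{equation}\label{eq:ricci}
\Ric\geq-K\rho^{-2}.
\end{equation}
Such a function always exists: take $K=1$ and $\rho(x)=\inf_y\{\dist(x,y)+(1+|\Ric_y|)^{-1/2}\}$. We fix $1<p<\infty$. Constants, including those implicit in $\asymp$, depend only on $n$, $K$ and $p$.

Choose a maximal disjoint family of balls $B(x_i,s_i/3)$ with $s_i=\rho(x_i)/100$. The balls $B_i=B(x_i,s_i)$ cover $M$, and on $50B_i$ we have $\rho\asymp s_i$ and $\Ric\geq-Ks_i^{-2}$. By the Bishop--Gromov inequality, each $4B_i$ meets a bounded number of the balls $4B_j$, and these have comparable radii. For $s\in\{s_i,2s_i\}$, the local construction of Cheeger and Colding \cite[Theorem~6.33]{CC} gives a function $\eta\in C_c^\infty(B(x_i,2s))$ with $0\leq\eta\leq 1$, equal to $1$ on $B(x_i,s)$, such that $s|d\eta|+s^2|\Delta\eta|\leq C$. Dividing those with $s=s_i$ by their sum, we get a partition of unity with
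\[
\chi_i\in C_c^\infty(2B_i),\qquad s_i|d\chi_i|+s_i^2|\Delta\chi_i|\leq C.
\]
The smooth function $\sigma:=\sum_is_i\chi_i$ then satisfies $\sigma\asymp\rho$ and $|d\sigma|+\sigma|\Delta\sigma|\leq C$.

Consider the time-changed operator $L:=\sigma^2\Delta$. It is the weighted Laplacian for the metric $\tilde g=\sigma^{-2}g$ and the measure $d\mu=\sigma^{-2}dx$, and $\tilde g$ is complete because $\sigma$ grows at most linearly. By the formulae for a conformal change (see also \cite{Sturm}), its Bakry--\'Emery tensor is
\[
\Ric-(n-2)\,\sigma^{-2}d\sigma\otimes d\sigma-(\Delta\log\sigma)\,g\ \geq\ -\kappa\tilde g
\]
for some $\kappa=\kappa(n,K)\geq1$. Put $\Lambda:=\kappa+L$. Bakry's theorem \cite{Bakry} states that, under this lower bound, $d\Lambda^{-1/2}$ is bounded on $L^p(\mu)$. With forms measured in the metric $g$, this reads
\begin{equation}\label{eq:bakry}
\|\sigma\,d\varphi\|_{L^p(\mu)}\leq C\|\Lambda^{1/2}\varphi\|_{L^p(\mu)}
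\end{equation}
for $\varphi$ in the form domain of $L$.

\begin{lemma}\label{lem:local}
Suppose $U,\Delta U\in L^p(4B_i)$. Then
\[
s_i\|dU\|_{L^p(2B_i)}+s_i^2\|\Delta(\chi_iU)\|_p\leq C\left(\|U\|_{L^p(4B_i)}+s_i^2\|\Delta U\|_{L^p(4B_i)}\right).
\]
\end{lemma}

\begin{proof}
We begin with the argument of \cite[Lemma~3.1 and Theorem~3.2]{CTT}, applied to $L$. For $\varphi\in C_c^\infty(M)$ and $t\leq 1$, Bismut's formula \cite{EL} and the H\"older and Burkholder--Davis--Gundy inequalities give $\sigma|de^{-tL}\varphi|\leq Ct^{-1/2}(e^{-tL}|\varphi|^p)^{1/p}$. Differentiating the identity $\varphi=e^{-tL}\varphi+\int_0^te^{-t'L}L\varphi\,dt'$ in space, with $t=\varepsilon^2$, we get
\[
\|\sigma\,d\varphi\|_{L^p(\mu)}\leq C\left(\varepsilon^{-1}\|\varphi\|_{L^p(\mu)}+\varepsilon\|L\varphi\|_{L^p(\mu)}\right),\qquad 0<\varepsilon\leq1.
\]
By scaling we may assume $s_i=1$. Then $\sigma\asymp1$ on $4B_i$, so by approximation
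\begin{equation}\label{eq:interp}
\|d\varphi\|_p\leq C\left(\varepsilon^{-1}\|\varphi\|_p+\varepsilon\|\Delta\varphi\|_p\right)
\end{equation}
for all $\varphi\in W^{2,p}$ with compact support in $4B_i$.

By elliptic regularity, $U\in W^{2,p}_{\mathrm{loc}}(4B_i)$. Let $\eta$ be the cut-off function with $s=2$. Fix a smooth $\zeta$ which is $0$ on $(-\infty,1/2]$ and $1$ on $[1,\infty)$, and let $\eta_l=\zeta(2^l\eta)$ for $l\geq0$. Then $|d\eta_l|\leq C2^l$ and $|\Delta\eta_l|\leq C4^l$. Set
\[
a_l=\|dU\|_{L^p(\{\eta\geq2^{-l}\})},\qquad N=\|U\|_{L^p(4B_i)}+\|\Delta U\|_{L^p(4B_i)}.
\]
Applied to $\eta_lU$, inequality \eqref{eq:interp} gives $a_l\leq C\varepsilon^{-1}N+C\varepsilon(4^lN+2^la_{l+1})$. Taking $\varepsilon$ to be a small multiple of $2^{-l}$, we find $a_l\leq C2^lN+a_{l+1}/4$. The sequence $(a_l)$ is bounded, so iteration yields $a_0\leq CN$. This bounds $dU$ on $2B_i$, and the bound on $\Delta(\chi_iU)$ follows from the product rule.
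\end{proof}

\subsection{}
Write $P_t=e^{-t\Delta}$. Complex powers of $\Delta$ are taken to be zero on its $L^2$-kernel. The operator $\cR$ is the partial isometry in the polar decomposition $d=\cR\Delta^{1/2}$. Its range is the closure of $dC_c^\infty(M)$ in $L^2$, and
\begin{equation}\label{eq:polar}
\langle\cR f,d\varphi\rangle=\langle f,\Delta^{1/2}\varphi\rangle,\qquad f\in L^2,\ \varphi\in C_c^\infty(M).
\end{equation}
We need two facts which hold for every symmetric sub-Markovian semigroup $e^{-tA}$, with constants depending only on $p$. The maximal operator $\sup_{t\geq 0}|e^{-tA}f|$ is bounded on $L^p$ \cite[Chapter~III]{Stein}, and by \cite{Cowling} there is $\theta_p<\pi/2$ such that
\begin{equation}\label{eq:bip}
\|A^{\ii y}\|_{p\to p}\leq Ce^{\theta_p|y|},\qquad y\in\R.
\end{equation}
We denote the maximal operator of $P_t$ by $\cM$. As in \cite{Cowling}, Mellin inversion of the function $\lambda^{1/2}e^{-\lambda}$ gives, for every $t>0$,
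\begin{equation}\label{eq:star}
\sqrt t\,|\Delta^{1/2}P_tf|\leq f^*:=\frac1{2\pi}\int_\R|\Gamma(\tfrac12-\ii y)|\,|\Delta^{\ii y}f|\,dy.
\end{equation}
Since $|\Gamma(\frac12-\ii y)|\leq Ce^{-\pi|y|/2}$, it follows from \eqref{eq:bip} that $\|f^*\|_p\leq C\|f\|_p$.

For $f\in L^2$ we now define
\[
v_i:=\Delta^{-1/2}(1-P_{s_i^2})f=\int_0^{s_i^2}\Delta^{1/2}P_tf\,dt,\qquad Vf:=\sum_i\chi_iv_i.
\]
Note that $V$ does not depend on $p$, and that $|v_i|\leq2s_if^*$.

\begin{lemma}\label{lem:high}
Suppose $f\in L^2\cap L^p$. Then $\sum_i\|d(\chi_iv_i)\|_p^p\leq C\|f\|_p^p$.
\end{lemma}

\begin{proof}
Let $q=p/(p-1)$ and take finitely many $\psi_i\in C_c^\infty(M)$ with $\sum_i\|\psi_i\|^q_{L^q(\mu)}\leq1$. For $0\leq\operatorname{Re}z\leq1$ set
\[
U_i^z=(s_i^2\Delta)^{-z}(1-P_{s_i^2})f,\qquad \Phi(z)=\sum_is_i^{2/p}\int_M\chi_iU_i^z\,\Lambda^z\psi_i\,d\mu.
\]
By the spectral theorem, $\Phi$ is bounded and continuous on the strip and holomorphic in its interior. Write $f_y=\Delta^{-\ii y}f$, and recall that $s_i^2\,d\mu\asymp dx$ on $4B_i$.

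If $z=\ii y$ then $|U_i^z|\leq2\cM f_y$. H\"older's inequality, the bounded overlap of the balls and \eqref{eq:bip}, for both $\Delta$ and $\Lambda$, therefore give $|\Phi(z)|\leq Ce^{\pi|y|}\|f\|_p$.

If $z=1+\ii y$ then, up to a common factor of modulus one,
\[
U_i^z=s_i^{-2}\int_0^{s_i^2}P_tf_y\,dt,\qquad s_i^2\Delta U_i^z=f_y-P_{s_i^2}f_y.
\]
Both functions are dominated by $2\cM f_y$. The function $\chi_iU_i^z$ belongs to the domain of $\Lambda$, and Lemma \ref{lem:local} shows that
\[
s_i^{2/p}\|\Lambda(\chi_iU_i^z)\|_{L^p(\mu)}\leq C\|\cM f_y\|_{L^p(4B_i)}.
\]
Moving one power of $\Lambda$ onto $\chi_iU_i^z$, we obtain $|\Phi(z)|\leq Ce^{\pi|y|}\|f\|_p$ again.

The maximum principle for $e^{z^2}\Phi(z)$ now gives $|\Phi(1/2)|\leq C\|f\|_p$. Here $U_i^{1/2}=v_i/s_i$, and $\chi_iv_i$ lies in the form domain of $L$. Hence, by duality,
\[
\sum_is_i^{2-p}\|\Lambda^{1/2}(\chi_iv_i)\|^p_{L^p(\mu)}\leq C\|f\|_p^p,
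\]
and it remains to apply \eqref{eq:bakry}.
\end{proof}

\begin{thm}\label{thm:split}
Suppose $M$ is complete and satisfies \eqref{eq:ricci}. Then, for $1<p<\infty$ and $f\in L^2\cap L^p$,
\[
\|dVf\|_p+\|Vf/\rho\|_p+\|\rho\,d^*(\cR f-dVf)\|_p\leq C(n,K,p)\,\|f\|_p.
\]
\end{thm}

\begin{proof}
The first term is controlled by Lemma \ref{lem:high} and the second by $|Vf|\leq C\rho f^*$. For the third, fix $j$. Since $dv_j=\cR(1-P_{s_j^2})f$, we have
\[
\cR f-dVf=\cR P_{s_j^2}f+\sum_id\big(\chi_i(v_j-v_i)\big).
\]
By \eqref{eq:polar} it follows that, as distributions,
\begin{equation}\label{eq:div}
d^*(\cR f-dVf)=\Delta^{1/2}P_{s_j^2}f+\sum_i\Delta\big(\chi_i(v_j-v_i)\big).
\end{equation}
On $B_j$ only those $i$ contribute for which $2B_i$ meets $B_j$. For these $s_i\asymp s_j$, so \eqref{eq:star} gives
\[
|v_j-v_i|\leq Cs_jf^*,\qquad|\Delta(v_j-v_i)|=|\Delta^{1/2}(P_{s_i^2}-P_{s_j^2})f|\leq Cs_j^{-1}f^*.
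\]
By Lemma \ref{lem:local}, the norm of \eqref{eq:div} in $L^p(B_j)$ is thus at most $Cs_j^{-1}\sum_i\|f^*\|_{L^p(4B_i)}$, the sum being over the same $i$. We multiply by $s_j$, take $p$-th powers and sum over $j$.
\end{proof}

\subsection{}
From here until the end of Section \ref{sec:rank}, $M$ has asymptotically conic ends, $n\geq3$, and constants may depend on $M$. By \eqref{eq:conic}, condition \eqref{eq:ricci} holds with $\rho$ a small multiple of $r$. Set $D_k=\{r\leq2^k\}$, $A_0=D_0$ and $A_k=D_k\setminus D_{k-1}$. After rescaling by $2^{-k}$, the metric near $A_k$ converges in $C^2$. The Sobolev, trace and interior elliptic estimates therefore hold on these annuli in scale-invariant form, uniformly in $k$.

Integration by parts gives $\int_1^\infty\varphi^2r^{n-3}dr\leq4(n-2)^{-2}\int_1^\infty(\partial_r\varphi)^2r^{n-1}dr$ whenever $\varphi$ vanishes for large $r$. Together with the Poincar\'e inequality on the connected set $D_1$, this yields
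\begin{equation}\label{eq:hardyconic}
\|\varphi/r\|_2\leq C\|d\varphi\|_2,\qquad\varphi\in C_c^\infty(M).
\end{equation}
Let $X=H^{1/2}(Y)$, with the norm $\|\sum_jc_j\phi_j\|^2=\sum_j(1+\alpha_j)c_j^2$. For $k\geq2$ and $w\in H^1(D_k)$ put
\[
\tau_kw=w(2^k,\cdot)\in X,\qquad\cE_k(w)^2=2^{-k(n-2)}\int_{D_k}\left(|dw|^2+r^{-2}w^2\right)dx.
\]
Then
\begin{equation}\label{eq:energy}
\|\tau_kw\|\leq C\cE_k(w),\qquad\cE_k(w)\leq C\|\tau_kw\|+C2^{k(1-n/2)}\|r\Delta w\|_{L^2(D_k)}.
\end{equation}
The first inequality is the trace theorem. For the second, extend $\tau_kw$ to a function $W$ supported in $A_k$ with $\cE_k(W)\leq C\|\tau_kw\|$, test $\Delta w$ against $w-W$, and use \eqref{eq:hardyconic}. By \eqref{eq:energy} and interior estimates, a harmonic function $h$ on $M$ belongs to $\cH_\beta$ if and only if $\|\tau_kh\|=O(2^{\beta k})$.

For $\psi\in X$ define $T_k\psi:=\tau_kH$, where $H$ is the harmonic function on $D_{k+1}$ with boundary value $\psi$. The corresponding operator on the cone is given by $T\phi_j=2^{-\alpha_j}\phi_j$. Set $\delta(s)=\sup_{r\geq s}|g-g_C|$.

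\begin{lemma}\label{lem:transfer}
For large $k$ we have $\|T_k-T\|\leq C\big(\delta(2^{k/2})+2^{-k(n-2)/4}\big)$.
\end{lemma}

\begin{proof}
Let $R=2^{k+1}$, $s=2^{k/2}$ and $\psi=\sum_jc_j\phi_j$ with $\|\psi\|=1$. The function $U=\sum_jc_j(r/R)^{\alpha_j}\phi_j$ is harmonic on the cone, where it satisfies
\begin{equation}\label{eq:coneenergy}
\int_{r<t}\left(|dU|^2+r^{-2}U^2\right)\leq Ct^{n-2},\qquad t\leq R.
\end{equation}
Let $\chi(r)$ be $0$ for $r\leq s$ and $1$ for $r\geq2s$, with $|\chi'|\leq C/r$. The function $\varphi=H-\chi U$ belongs to $H^1_0(D_{k+1})$, so $\|d\varphi\|_2^2=-\int\langle d(\chi U),d\varphi\rangle$. Replacing $g$ by $g_C$ changes this integral by at most $C\delta(s)R^{n/2-1}\|d\varphi\|_2$. For $g_C$ we have $\int\langle dU,d(\chi\varphi)\rangle=0$, and hence
\[
\left|\int\langle d(\chi U),d\varphi\rangle\right|=\left|\int U\langle d\chi,d\varphi\rangle-\int\varphi\langle d\chi,dU\rangle\right|\leq Cs^{n/2-1}\|d\varphi\|_2,
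\]
by \eqref{eq:hardyconic} and \eqref{eq:coneenergy} with $t=2s$. Using \eqref{eq:hardyconic} once more, we conclude that
\begin{equation}\label{eq:compare}
\cE_{k+1}(H-\chi U)\leq C\big(\delta(s)+(s/R)^{n/2-1}\big).
\end{equation}
Since $\tau_k(H-\chi U)=(T_k-T)\psi$, the lemma follows from \eqref{eq:energy}.
\end{proof}

The next lemma plays the part of the excess decay estimates of Avellaneda and Lin \cite{AL}, and of the weighted theory of Lockhart and McOwen \cite{LM}. We prove it by the invariant cone argument familiar from hyperbolic dynamics.

\begin{lemma}\label{lem:dichotomy}
Suppose $a<b$ and that $[a,b]$ contains no $\alpha_j$. Then $\dim\cH_a=\#\{j:\alpha_j<a\}$, and there is $k_0\geq4$ with the following properties.
\begin{enumerate}
\item[(i)] If $h\in\cH_a$ and $l\geq k\geq k_0$, then $\|\tau_lh\|\leq2\cdot2^{a(l-k)}\|\tau_kh\|$.
\item[(ii)] If $\psi_k=T_k\psi_{k+1}+e_k$ in $X$ for $k\geq k_0$ and $\|\psi_k\|=o(2^{bk})$, then there are $h^k\in\cH_a$, depending linearly on $\psi_k$, such that
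\[
\|\psi_k-\tau_kh^k\|\leq2\sum_{l\geq k}2^{-b(l-k)}\|e_l\|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X^-$ be the span of the $\phi_j$ with $\alpha_j<a$, let $X^+$ be its orthogonal complement, and write $\psi=\psi^-+\psi^+$ accordingly. There is $c>0$ such that $\|T\psi\|\geq(2^{-a}+c)\|\psi\|$ on $X^-$ and $\|T\psi\|\leq(2^{-b}-c)\|\psi\|$ on $X^+$. For $0<\theta\leq1$ set
\[
\cC_\theta=\{\psi:\|\psi^+\|\leq\theta\|\psi^-\|\}.
\]
By Lemma \ref{lem:transfer} there is $k(\theta)\geq k(1)=:k_1$ such that $2\|T_k-T\|\leq c\theta$ for $k\geq k(\theta)$. For such $k$ and $\psi\in\cC_\theta$ we get
\[
\|(T_k\psi)^-\|\geq2^{-a}\|\psi^-\|,\qquad\|(T_k\psi)^+\|\leq2^{-b}\theta\|\psi^-\|,
\]
so $T_k\cC_\theta\subset\cC_\theta$. Thus, if $h$ is harmonic on $D_N$ with boundary value in $X^-$, then
\begin{equation}\label{eq:cone}
\begin{aligned}
&\tau_kh\in\cC_\theta&&\text{for }k(\theta)\leq k\leq N,\\
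&\|\tau_lh\|\leq2\cdot2^{a(l-k)}\|(\tau_kh)^-\|&&\text{for }k_1\leq k\leq l\leq N.
\end{aligned}
\end{equation}
In particular, $h\mapsto(\tau_{k_1}h)^-$ maps the space of these functions isomorphically onto $X^-$. By \eqref{eq:energy} and \eqref{eq:cone}, the preimages of a fixed basis of $X^-$ are bounded in each $H^1(D_l)$, uniformly in $N$. Along a subsequence they converge smoothly on compact sets. Their limits span a space $\cF$ of harmonic functions on $M$ which satisfy \eqref{eq:cone} for every $N$, and on which $h\mapsto(\tau_{k_1}h)^-$ is still an isomorphism onto $X^-$. Hence $\cF\subset\cH_a$.

If $h\in\cF$ and $(\tau_kh)^-=0$ for some $k\geq k_1$, then $\tau_kh=0$, so $h$ vanishes on $D_k$ and therefore $h=0$. It follows that $X=\tau_k\cF\oplus X^+$. Let $Q_k$ be the projection onto $X^+$ along $\tau_k\cF$. By \eqref{eq:cone}, $\|Q_k\|\leq1+\theta$ for $k\geq k(\theta)$. We can thus choose $k_0\geq\max\{k_1,4\}$ such that $Q_kT_k$ has norm at most $2^{-b}$ on $X^+$ for $k\geq k_0$. Since $T_k\tau_{k+1}h=\tau_kh$ for harmonic $h$, we also have $Q_kT_k=Q_kT_kQ_{k+1}$. A sequence as in (ii) therefore satisfies
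\[
\|Q_k\psi_k\|\leq2^{-b}\|Q_{k+1}\psi_{k+1}\|+2\|e_k\|.
\]
Iterating gives (ii), with $h^k\in\cF$ determined by $\tau_kh^k=\psi_k-Q_k\psi_k$.

Finally let $h\in\cH_a$, and apply this with $\psi_k=\tau_kh$ and $e_k=0$. We find $h=h^k$ on $D_k$. The functions $h^k\in\cF$ all agree on $D_{k_0}$, so they coincide. Thus $\cH_a=\cF$, which gives the dimension and (i).
\end{proof}

\begin{prop}\label{prop:basis}
The space $\cH$ has dimension $\#\{j:\alpha_j<1\}$. For $0\leq\beta<\alpha_m$, the space $\cH_\beta$ is spanned by $m$ functions, each of which tends to $1$ on one end and to $0$ on the others, and has gradient $O(r^{-n/2})$. If $\int_1^\infty\delta(s)\,ds/s<\infty$, then $\cH$ has a basis of functions
\[
h_j=r^{\alpha_j}\big(\phi_j+o(1)\big),\qquad\alpha_j<1.
\]
\end{prop}

\begin{proof}
The dimension is given by Lemma \ref{lem:dichotomy}. Let $\chi$ be smooth and, outside a compact set, equal to the indicator function of one end. By \eqref{eq:hardyconic} and the Lax--Milgram lemma, there is $u$ with $du,u/r\in L^2$ and $\Delta u=\Delta\chi$. Interior estimates give $|u|+r|du|\leq Cr^{1-n/2}$. The $m$ harmonic functions $\chi-u$ so obtained are independent, and they span $\cH_\beta$ by the dimension count.

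Under the integral condition, Lemma \ref{lem:transfer} shows that $\sum_k\|T_k-T\|<\infty$, and we argue as in Levinson's theorem on asymptotic integration. Fix $j$, put $S=2^{\alpha_j}T$ and $W_k=2^{\alpha_j}(T_k-T)$, and let $Q$ be the orthogonal projection onto the span of the $\phi_i$ with $\alpha_i<\alpha_j$. For $l\geq0$ the operators $S^l(1-Q)$ and $S^{-l}Q$ are contractions, and the latter tend to zero as $l\to\infty$. If $k_1$ is so large that $\sum_{l\geq k_1}\|W_l\|<1$, then the equation
\[
\xi_k=\phi_j+\sum_{l\geq k}S^{l-k}(1-Q)W_l\xi_{l+1}-\sum_{k_1\leq l<k}S^{l-k}QW_l\xi_{l+1},\qquad k\geq k_1,
\]
has a bounded solution, by the contraction principle. This solution satisfies $\xi_k\to\phi_j$ and $\xi_k=(S+W_k)\xi_{k+1}$. Hence the functions $2^{\alpha_jk}\xi_k$ are the traces $\tau_kh_j$ of a single harmonic function $h_j$ on $M$. By \eqref{eq:compare}, $2^{-\alpha_jk}h_j(2^kr,\cdot)$ converges to $r^{\alpha_j}\phi_j$ in $H^1(\{1/8<r<1\})$. By interior estimates the convergence is uniform for $1/4\leq r\leq1/2$. This proves the asymptotics, which in turn show that the $h_j$ are independent.
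\end{proof}

Note that the integral condition holds for smooth asymptotically conic ends, for which $\delta(s)=O(1/s)$.

\subsection{}
Now fix $2<p<\infty$ and set $\gamma:=1-n/p$. For a function or form $F$, H\"older's inequality on each annulus gives
\[
2^{-kn(1/2-1/p)}\|F\|_{L^2(D_k)}\leq C\sum_{l\leq k}2^{-(k-l)n(1/2-1/p)}\|F\|_{L^p(A_l)}.
\]
By Young's inequality for sequences, it follows that
\begin{equation}\label{eq:average}
\sum_k\left(2^{-kn(1/2-1/p)}\|F\|_{L^2(D_k)}\right)^p\leq C\|F\|_p^p.
\end{equation}
Given $k_0$, we partition $M$ into the sets $\Omega_{k_0}=D_{k_0-1}$ and $\Omega_k=A_{k-1}$, $k>k_0$. Let $\Omega_k'$ be the union of $\Omega_k$ and the adjacent annuli, so that $\Omega_k'\subset D_k$. The interior $W^{2,p}$ estimate, rescaled, implies
\begin{equation}\label{eq:interior}
\|dW\|_{L^p(\Omega_k)}\leq C2^{-\gamma k}\cE_k(W)+C\|r\Delta W\|_{L^p(\Omega_k')}.
\end{equation}

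\begin{prop}\label{prop:poisson}
Let $a$, $b$ and $k_0$ be as in Lemma \ref{lem:dichotomy}, with $b>\gamma$, and let $f\in L^2\cap L^p$. Then $\cR f=dVf+dw$ for a function $w$, and there are $h^k\in\cH_a$, depending linearly on $f$, such that
\[
\sum_{k\geq k_0}\left(2^{-\gamma k}\cE_k(w-h^k)+\|d(w-h^k)\|_{L^p(\Omega_k)}\right)^p\leq C\|f\|_p^p.
\]
\end{prop}

\begin{proof}
By \eqref{eq:hardyconic}, $\cR f=du$ for a unique $u$ with $u/r\in L^2$. Set $w=u-Vf$ and $F=r\Delta w$. Theorem \ref{thm:split}, with the exponents $2$ and $p$, shows that $dw,w/r\in L^2$ and $\|F\|_p\leq C\|f\|_p$. Put $G_k=2^{k(1-n/2)}\|F\|_{L^2(D_k)}$. By \eqref{eq:average}, the sequence $2^{-\gamma k}G_k$ has $\ell^p$ norm at most $C\|f\|_p$.

The difference $e_k=\tau_kw-T_k\tau_{k+1}w$ equals $\tau_kW$, where $W$ solves $r\Delta W=F$ on $D_{k+1}$ with zero boundary value. So \eqref{eq:energy} gives $\|e_k\|\leq CG_{k+1}$. It also gives $\|\tau_kw\|=O(2^{k(1-n/2)})$, which is $o(2^{bk})$ since $b>\gamma>1-n/2$. Lemma \ref{lem:dichotomy}(ii) therefore applies to $\psi_k=\tau_kw$. Using \eqref{eq:energy} again, we obtain
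\[
2^{-\gamma k}\cE_k(w-h^k)\leq C\sum_{l\geq k}2^{-(b-\gamma)(l-k)}\,2^{-\gamma l}G_l.
\]
The claim now follows from Young's inequality and \eqref{eq:interior}.
\end{proof}

By unique continuation, the norm of $L^2(\{r\leq R\})$ is non-degenerate on $d\cH$ for every $R\geq2$. In a basis of $d\cH$, the coefficients of $\Pi\omega$ are thus well-defined continuous functions of $r$.

\begin{thm}\label{thm:main}
Suppose $M$ has dimension $n\geq3$ and asymptotically conic ends. Then for every $2<p<\infty$ there is a constant $C_p$ such that
\[
\|\cR f-\Pi\cR f\|_p\leq C_p\|f\|_p,\qquad f\in L^2\cap L^p.
\]
\end{thm}

\begin{proof}
Choose $a<b<1$ with $a$ greater than $\gamma$ and than every $\alpha_j<1$. Then $\cH_a=\cH$, since the dimensions agree. For harmonic $h$, interior estimates give
\[
|dh|(x)\leq Cr(x)^{-n/2}\|dh\|_{L^2(\{r\leq2r(x)\})}.
\]
An orthogonal projection does not increase the norm, and $\{r\leq2r(x)\}\subset D_k$ for $x\in\Omega_k$. Therefore
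\begin{equation}\label{eq:pi}
\|\Pi\omega\|_{L^p(\Omega_k)}\leq C2^{-kn(1/2-1/p)}\|\omega\|_{L^2(D_k)}.
\end{equation}
By \eqref{eq:average}, $\Pi$ is bounded on $L^p$, so Theorem \ref{thm:split} gives $\|(1-\Pi)dVf\|_p\leq C\|f\|_p$. Let $w$ and $h^k$ be as in Proposition \ref{prop:poisson}. Since $1-\Pi$ annihilates $dh^k$, inequality \eqref{eq:pi} yields
\[
\|(1-\Pi)dw\|_{L^p(\Omega_k)}\leq\|d(w-h^k)\|_{L^p(\Omega_k)}+C2^{-\gamma k}\cE_k(w-h^k).
\]
Summing the $p$-th powers by Proposition \ref{prop:poisson} completes the proof.
\end{proof}

\section{Finite rank corrections}\label{sec:rank}

\subsection{}
We now ask when the radial coefficients can be replaced by constants. As before, $2<p<\infty$ and $\gamma=1-n/p$. The following lemma lets us test $\cR$ on functions that are almost harmonic:

\begin{lemma}\label{lem:dual}
Suppose $\varphi\in C_c^\infty(M)$. Then $\|\Delta^{1/2}\varphi\|_p\leq C\|r\Delta\varphi\|_p$.
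\end{lemma}

\begin{proof}
Summing the Sobolev inequalities on the sets $A_k$ and using \eqref{eq:hardyconic}, we get $\|\varphi\|_{2n/(n-2)}\leq C\|d\varphi\|_2$. By Varopoulos' theorem \cite{Varopoulos}, this inequality implies that $\Delta^{-1/2}$ maps $L^q$ boundedly to $L^{nq/(n-q)}$ for $1<q<n$. Since $1/r$ belongs to weak $L^n$, the operator $r^{-1}\Delta^{-1/2}$ is of weak type $(q,q)$ for these $q$. By the Marcinkiewicz theorem it is bounded on $L^q$. We take $q=p/(p-1)$ and apply the adjoint to $r\Delta\varphi$.
\end{proof}

\begin{thm}\label{thm:rank}
Suppose $2<p<\infty$ and that $\cV$ is a finite-dimensional space of locally integrable $1$-forms. Then an estimate
\begin{equation}\label{eq:rank}
\inf_{\omega\in\cV}\|\cR f-\omega\|_p\leq C\|f\|_p,\qquad f\in L^2\cap L^p,
\end{equation}
holds if and only if $p$ is not critical and $\cV\supset d\cH_{1-n/p}$. In this case $\omega$ can be chosen in $d\cH_{1-n/p}$, depending linearly on $f$.
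\end{thm}

\begin{proof}
Suppose $p$ is not critical. We apply Proposition \ref{prop:poisson}, with $a$ and $b$ chosen below so that $\cH_a=\cH_\gamma$, and take $\omega=dh^{k_0}$. By that proposition and Theorem \ref{thm:split}, it is enough to show that
\begin{equation}\label{eq:freeze}
\sum_{k>k_0}\|d(h^k-h^{k_0})\|^p_{L^p(\Omega_k)}\leq C\|f\|_p^p.
\end{equation}
The increments
\[
t_k:=2^{-\gamma k}\|\tau_k(h^{k+1}-h^k)\|\leq C2^{-\gamma k}\big(\cE_k(w-h^k)+\cE_{k+1}(w-h^{k+1})\big)
\]
have $\ell^p$ norm at most $C\|f\|_p$.

If $p\neq n$, then $\gamma$ is none of the $\alpha_j$, and we can choose $a<\gamma<b$. By \eqref{eq:interior}, \eqref{eq:energy} and Lemma \ref{lem:dichotomy}(i),
\[
\|d(h^k-h^{k_0})\|_{L^p(\Omega_k)}\leq C2^{-\gamma k}\|\tau_k(h^k-h^{k_0})\|\leq C\sum_{k_0\leq l<k}2^{-(\gamma-a)(k-l)}t_l,
\]
and Young's inequality gives \eqref{eq:freeze}.

If $p=n$, then $\gamma=0$ and we choose $0<a<b<\alpha_m$. By Proposition \ref{prop:basis} we have $\cH_a=\cH_0$, and on this space the norms $\|\tau_k\cdot\|$ converge to a norm as $k\to\infty$. They are thus uniformly equivalent to the supremum norm, whence $\sup|h^k-h^{k_0}|\leq Ck\|f\|_n$. Moreover $|dh|\leq Cr^{-n/2}\sup|h|$ on $\cH_0$. So
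\[
\|d(h^k-h^{k_0})\|_{L^n(\Omega_k)}\leq Ck\,2^{-k(n/2-1)}\|f\|_n,
\]
which again gives \eqref{eq:freeze}.

Conversely, suppose \eqref{eq:rank} holds. Taking $f=\Delta^{1/2}\varphi$ and using Lemma \ref{lem:dual}, we get
\begin{equation}\label{eq:test}
\inf_{\omega\in\cV\cap L^p}\|d\varphi-\omega\|_p\leq C\|r\Delta\varphi\|_p,\qquad\varphi\in C_c^\infty(M).
\end{equation}
Let $h\in\cH_\gamma$, so that $|h|+r|dh|\leq Cr^\gamma$. Put $\varphi_N=\zeta(N^{-1}\log r)\,h$, where $\zeta$ is smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then $r\Delta\varphi_N$ is supported in $\{e^N\leq r\leq e^{2N}\}$ and bounded by $CN^{-1}r^{-n/p}$, so its $L^p$ norm is $O(N^{1/p-1})$. By \eqref{eq:test}, $dh$ is a limit in $L^p_{\mathrm{loc}}$ of elements of $\cV$. Since $\cV$ is finite-dimensional, $dh\in\cV$.

It remains to exclude $\gamma=\alpha_j>0$. In that case take a non-zero $\zeta\in C_c^\infty(1,2)$ and set
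\[
\varphi_N=N^{-1/p}\,\zeta(N^{-1}\log r)\,r^\gamma\phi_j.
\]
As $r^\gamma\phi_j$ is harmonic for $g_C$, assumption \eqref{eq:conic} gives $|r\Delta\varphi_N|\leq o(1)N^{-1/p}r^{-n/p}$ on the support of $\varphi_N$. Thus $\|r\Delta\varphi_N\|_p\to0$. On the other hand
\[
\partial_r\varphi_N=N^{-1/p}(\gamma\zeta+N^{-1}\zeta')\,r^{-n/p}\phi_j,
\]
so $\|d\varphi_N\|_p$ stays away from zero. By \eqref{eq:test} there are $\omega_N\in\cV\cap L^p$ with $\|d\varphi_N-\omega_N\|_p\to0$. The supports of the $\varphi_N$ leave every compact set, so $\omega_N\to0$ in $L^p_{\mathrm{loc}}$. In a finite-dimensional space this forces $\|\omega_N\|_p\to0$, a contradiction.
\end{proof}

Corollary \ref{cor:rank} follows, since the dimension of $d\cH_\gamma$ is given by Lemma \ref{lem:dichotomy} if $p\neq n$ and by Proposition \ref{prop:basis} if $p=n$. Note that the rank is zero exactly when $1-n/p<\alpha_1$, in agreement with \cite{CCH,GH}.

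\subsection{}
The same test functions show that $d\cH$ cannot be made smaller in Theorem \ref{thm:main}. Suppose that theorem holds, for all $p$, with the operator $\Pi'$ associated with a subspace of $d\cH$. Given $h\in\cH$, choose $p$ so large that $h\in\cH_\gamma$. Taking $f=\Delta^{1/2}(\zeta(N^{-1}\log r)h)$ as above and letting $N\to\infty$, we find $dh=\Pi'dh$. On the interior of $\{r=1\}$, the form $dh$ therefore agrees with a fixed element of the subspace. By unique continuation the two agree everywhere.

\section{Extension to manifolds with a Hardy inequality}\label{sec:hardy}

\subsection{}
We return to the setting of Subsection \ref{sub:local}, so that $M$ is complete and satisfies \eqref{eq:ricci}, but is otherwise arbitrary. A first consequence of Theorem \ref{thm:split} is a reverse Riesz inequality:

\begin{cor}\label{cor:reverse}
Suppose $1<q<\infty$ and $\varphi\in C_c^\infty(M)$. Then
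\[
\|\Delta^{1/2}\varphi\|_q\leq C(n,K,q)\left(\|d\varphi\|_q+\|\varphi/\rho\|_q\right).
\]
\end{cor}

\begin{proof}
By \eqref{eq:polar}, $\langle f,\Delta^{1/2}\varphi\rangle=\langle dVf,d\varphi\rangle+\langle d^*(\cR f-dVf),\varphi\rangle$. Now apply Theorem \ref{thm:split} with $p=q/(q-1)$.
\end{proof}

For constant $\rho$ this is contained in \cite{Bakry}. For reverse inequalities under quadratic curvature decay and conditions on volume, see \cite{He2}.

\subsection{}
Hardy's inequality in $L^2$ is enough to estimate solutions of the Poisson equation in a range of exponents. In that range $\cR$ needs no correction:

\begin{thm}\label{thm:hardy}
Suppose $M$ is complete and satisfies \eqref{eq:ricci}, and that for some $\nu>2$
\begin{equation}\label{eq:hardy}
\frac{\nu-2}{2}\,\|\varphi/\rho\|_2\leq\|d\varphi\|_2,\qquad\varphi\in C_c^\infty(M).
\end{equation}
Then $\|\cR f\|_p\leq C(n,K,p,\nu)\|f\|_p$ for $2<p<\nu$ and $f\in L^2\cap L^p$.
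\end{thm}

\begin{proof}
Let $E$ be the Hilbert space of functions $\varphi$ with $d\varphi,\varphi/\rho\in L^2$. Since $\rho$ grows at most linearly, cutting off on large balls shows that $C_c^\infty(M)$ is dense in $E$. So \eqref{eq:hardy} holds on $E$. As in Proposition \ref{prop:poisson}, we have $\cR f=dVf+dw$, where $w\in E$ and $F=\rho\Delta w$ satisfies $F\in L^2$ and $\|F\|_p\leq C\|f\|_p$.

Put $y=|w|/\rho$, $z=\min\{y,N\}^{(p-2)/2}$ and $\psi=wz$. Both $\psi$ and $wz^2$ belong to $E$. On the set $\{0<y<N\}$ we have $z=(|\psi|/\rho)^{(p-2)/p}$, so there
\[
w\,dz=\frac{p-2}{p}\left(d\psi-\psi\,\frac{d\rho}{\rho}\right).
\]
Elsewhere $w\,dz=d\psi-z\,dw$ vanishes almost everywhere. By \eqref{eq:hardy}, it follows that $\|w\,dz\|_2\leq\theta\|d\psi\|_2$, where
\[
\theta=\frac{p-2}{p}\cdot\frac{\nu}{\nu-2}<1.
\]
Testing the equation against $wz^2$, we obtain
\[
(1-\theta^2)\|d\psi\|_2^2\leq\|d\psi\|_2^2-\|w\,dz\|_2^2=\langle dw,d(wz^2)\rangle\leq\|F\|_p\|yz^2\|_q
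\]
with $q=p/(p-1)$. Now $(yz^2)^q\leq(yz)^2=(\psi/\rho)^2$, so another use of \eqref{eq:hardy} gives $\|\psi/\rho\|_2^{2/p}\leq C\|F\|_p$. Letting $N\to\infty$ yields $\|w/\rho\|_p\leq C\|F\|_p$. Finally, Lemma \ref{lem:local}, summed over $i$, shows that $\|dw\|_p\leq C(\|w/\rho\|_p+\|F\|_p)\leq C\|f\|_p$. The term $dVf$ is controlled by Theorem \ref{thm:split}.
\end{proof}

Under quadratic decay of the Ricci curvature, Carron \cite{Carron} obtained a range of the form $p<\nu$ from volume comparison and reverse doubling conditions. Theorem \ref{thm:hardy} uses no volume comparison.

\subsection{}
For an example, let $M$ be complete, of dimension $n\geq3$, and minimally immersed in Euclidean space with second fundamental form $O(1/\rho)$, where $\rho=(1+|x|^2)^{1/2}$. The Gauss equation gives \eqref{eq:ricci}. Moreover
\[
-\Delta\log\rho=\frac{n-2|d\rho|^2}{\rho^2}\geq\frac{n-2}{\rho^2},
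\]
and integrating against $\varphi^2$ gives \eqref{eq:hardy} with $\nu=n$. Hence $\cR$ is bounded on $L^p$ for $2<p<n$, with no assumption on volume growth. The $n$-dimensional catenoid is of this type and has two asymptotically Euclidean ends, so by Corollary \ref{cor:rank} its Riesz transform is unbounded on $L^n$. The range in Theorem \ref{thm:hardy} therefore cannot be improved.

\begin{thebibliography}{99}

\bibitem{AL} M.~Avellaneda and F.-H.~Lin, \emph{Compactness methods in the theory of homogenization}, Comm. Pure Appl. Math. \textbf{40} (1987), 803--847.

\bibitem{Bakry} D.~Bakry, \emph{\'Etude des transformations de Riesz dans les vari\'et\'es riemanniennes \`a courbure de Ricci minor\'ee}, S\'eminaire de Probabilit\'es XXI, Lecture Notes in Math. 1247, Springer, 1987, 137--172.

\bibitem{Carron} G.~Carron, \emph{Riesz transform on manifolds with quadratic curvature decay}, Rev. Mat. Iberoam. \textbf{33} (2017), 749--788.

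\bibitem{CCH} G.~Carron, T.~Coulhon and A.~Hassell, \emph{Riesz transform and $L^p$-cohomology for manifolds with Euclidean ends}, Duke Math. J. \textbf{133} (2006), 59--93.

\bibitem{CC} J.~Cheeger and T.~H.~Colding, \emph{Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. \textbf{144} (1996), 189--237.

\bibitem{CJLL} R.~Chen, R.~Jiang, B.~Li and H.-Q.~Li, \emph{The Coulhon--Duong conjecture for the Riesz transform on complete Riemannian manifolds}, arXiv:2609.23503.

\bibitem{CTT} L.-J.~Cheng, A.~Thalmaier and J.~Thompson, \emph{Quantitative $C^1$-estimates by Bismut formulae}, J. Math. Anal. Appl. \textbf{465} (2018), 803--813.

\bibitem{CD} T.~Coulhon and X.~T.~Duong, \emph{Riesz transforms for $1\leq p\leq2$}, Trans. Amer. Math. Soc. \textbf{351} (1999), 1151--1169.

\bibitem{Cowling} M.~G.~Cowling, \emph{Harmonic analysis on semigroups}, Ann. of Math. \textbf{117} (1983), 267--283.

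\bibitem{EL} K.~D.~Elworthy and X.-M.~Li, \emph{Formulae for the derivatives of heat semigroups}, J. Funct. Anal. \textbf{125} (1994), 252--286.

\bibitem{GH} C.~Guillarmou and A.~Hassell, \emph{Resolvent at low energy and Riesz transform for Schr\"odinger operators on asymptotically conic manifolds. I}, Math. Ann. \textbf{341} (2008), 859--896.

\bibitem{He2} D.~He, \emph{On the Riesz transform and its reverse inequality on manifolds with quadratically decaying curvature}, preprint, 2025.

\bibitem{He} D.~He, \emph{Riesz transform on complete Riemannian manifolds via harmonic annihilation}, arXiv:2612.03371.

\bibitem{Jiang} R.~Jiang, \emph{Riesz transform via heat kernel and harmonic functions on non-compact manifolds}, Adv. Math. \textbf{377} (2021), 107464.

\bibitem{JY} R.~Jiang and S.~Yang, \emph{Some remarks on Riesz transforms on exterior Lipschitz domains}, Forum Math. Sigma \textbf{13} (2025).

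\bibitem{Li} H.-Q.~Li, \emph{La transformation de Riesz sur les vari\'et\'es coniques}, J. Funct. Anal. \textbf{168} (1999), 145--238.

\bibitem{LM} R.~B.~Lockhart and R.~C.~McOwen, \emph{Elliptic differential operators on noncompact manifolds}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{12} (1985), 409--447.

\bibitem{Shen} Z.~Shen, \emph{Bounds of Riesz transforms on $L^p$ spaces for second order elliptic operators}, Ann. Inst. Fourier \textbf{55} (2005), 173--197.

\bibitem{Stein} E.~M.~Stein, \emph{Topics in harmonic analysis related to the Littlewood--Paley theory}, Ann. of Math. Studies 63, Princeton University Press, 1970.

\bibitem{Sturm} K.-T.~Sturm, \emph{Ricci tensor for diffusion operators and curvature-dimension inequalities under conformal transformations and time changes}, J. Funct. Anal. \textbf{275} (2018), 793--829.

\bibitem{Varopoulos} N.~Th.~Varopoulos, \emph{Hardy--Littlewood theory for semigroups}, J. Funct. Anal. \textbf{63} (1985), 240--260.

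\end{thebibliography}

\end{document}
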